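\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The sharp Bonnet--Myers theorem for $Q$-curvature]{The sharp Bonnet--Myers theorem for $Q$-curvature on four-manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a complete four-dimensional Riemannian manifold whose scalar curvature and $Q$-curvature satisfy $R>0$ and $Q\geq \theta R$ for some $\theta>0$. Jiang, Li and Wang (2026) showed that its diameter is at most $4\pi/\sqrt{15\theta}$, and asked for the sharp bound and the corresponding rigidity. We prove that the diameter is strictly less than $2\pi/\sqrt{6\theta}$ and that this constant is optimal. The constant exceeds the value for the round sphere and is attained by no manifold. It is approached by conformally round metrics on $\mathbb S^4$ which collapse to a segment. We also show that the scalar curvature is unbounded along every sequence of manifolds approaching the optimal diameter.
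\end{abstract}

\maketitle

\section{Introduction}

By the Bonnet--Myers theorem \cite{Myers}, a positive lower bound on the Ricci curvature of a complete manifold gives a sharp upper bound on its diameter, and by Cheng \cite{Cheng} only the round sphere attains it. A lower bound on the scalar curvature gives no such control. In dimension four there is another natural scalar invariant, Branson's $Q$-curvature \cite{Branson},
\begin{equation}\label{Q}
Q=\frac16\left(-\Delta R+R^2-3|\Ric|^2\right),
\end{equation}
where $R$ is the scalar curvature and $\Delta=\dv\nabla$. The unit sphere has $R=12$ and $Q=6$. Positivity of $R$ and $Q$ together is very restrictive. On a closed four-manifold with $R>0$ one has $\int_M Q\,{\rm d}v_g\leq 16\pi^2$ by Gursky \cite{Gursky}; if this integral is positive, the conformal class contains a metric of positive Ricci curvature, by Chang, Gursky and Yang \cite{CGY}.

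Jiang, Li and Wang \cite{JLW} recently established Bonnet--Myers theorems in this setting. They observed that a positive lower bound on $Q$ does not control the diameter, whereas a positive lower bound on the quotient $Q/R$ does. (For the Yamabe-type problem associated with this quotient, see Ge, Wang and Wei \cite{GWW}.) More precisely, for $\theta>0$ consider the condition
$$R>0\quad{\rm and}\quad Q\geq\theta R\quad {\rm on}\ M.\eqno{({\bf QR})_\theta}$$
It is proved in \cite{JLW} that a complete four-manifold satisfying $({\bf QR})_\theta$ is compact, has $R\geq 24\theta$, and
\begin{equation}\label{JLW}
\diam(M,g)\leq\frac{4\pi}{\sqrt{15\theta}}.
\end{equation}
The authors did not expect \eqref{JLW} to be sharp, and they posed the problem of determining the sharp bound and the corresponding rigidity behavior.

In this paper we solve this problem. All manifolds are smooth and connected. Our main result is the following.

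\begin{theorem}\label{main}
Let $\theta>0$.
\begin{itemize}
\item[(i)] Every complete four-dimensional Riemannian manifold $(M,g)$ satisfying $({\bf QR})_\theta$ has
$$\diam(M,g)<\frac{2\pi}{\sqrt{6\theta}}.$$
\item[(ii)] The constant is optimal: there are smooth metrics $g_j$ on $\mathbb S^4$, conformal to the round one and satisfying $({\bf QR})_\theta$, such that $\diam(\mathbb S^4,g_j)\to 2\pi/\sqrt{6\theta}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{spindle}\rm
For $\theta=1/2$, the value of $Q/R$ on the unit sphere, the bound \eqref{JLW} is about $1.461\pi$, while the sharp bound is $2\pi/\sqrt3\approx1.155\pi$. Thus the round sphere is not extremal. The relevant models are the singular spindles
$${\rm d}r^2+\alpha^2\sin^2 r\,g_{\mathbb S^3},\qquad 0<r<\pi,\quad 0<\alpha<1.$$
They have diameter $\pi$ and satisfy $6Q=4R-12$. As $\alpha\to0$, their scalar curvature tends uniformly to infinity, so $Q/R\to2/3$.
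\end{remark}

Theorem \ref{main} shows that there is no equality case. The next result makes this quantitative.

\begin{theorem}\label{quantitative}
Let $(M,g)$ be a complete four-dimensional Riemannian manifold satisfying $({\bf QR})_\theta$. Then
$$\diam(M,g)\leq\frac{2\pi}{\sqrt{6\theta}}\left(1+\frac{3\theta}{8\max_M R}\right)^{-\frac12}.$$
In particular, $\max R\to\infty$ along every sequence of such manifolds whose diameters tend to $2\pi/\sqrt{6\theta}$.
\end{theorem}

Let us describe the proof. An algebraic inequality of Chang, Gursky and Yang \cite[Lemma 1.2]{CGY} turns $({\bf QR})_\theta$ into
\begin{equation}\label{spectral}
\Ric-\frac{\Delta R}{2R}\,g\geq3\theta g,
\end{equation}
see also Jin \cite{Jin}, and \eqref{spectral} alone yields \eqref{JLW}. To go further we use the contracted Bianchi identity. When \eqref{spectral} is nearly an equality in some direction, this identity ties the growth of $R$ in that direction to the mean curvature of the transversal hypersurfaces. It has to be integrated by parts, so we work on a whole region rather than along one geodesic.

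We transplant the function $\cot r$ from the spindle to $M$ through a smoothed distance function, and use it as a coefficient in an equation of the form $\Delta u=h|\nabla u|$. This is the spacetime harmonic equation of Hirsch, Kazaras and Khuri \cite{HKK}. Its use for distance estimates is due to Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ}, in the spirit of Gromov's band inequalities \cite{Gromov}. Pairing the Ricci tensor with a gradient field through the Bianchi identity is a device of Obata \cite{Obata}. The new ingredient is the vector field \eqref{X} below, whose divergence combines \eqref{Q} with the Bianchi and Bochner identities.

\section{Proof of Theorems \ref{main}\&\ref{quantitative}}

The diameter estimates will follow by scaling from the next statement.

\begin{proposition}\label{key}
Let $(M,g)$ be a complete four-dimensional Riemannian manifold with $R\geq15$ and $6Q\geq4R-1$. Then $\diam(M,g)\leq\pi$.
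\end{proposition}

{\it Proof.} Put
$$E=\Ric-3g,\qquad S={\rm tr}\,E=R-12.$$
By \eqref{Q} we have $6Q-4R+12=-\Delta S+2S+S^2-3|E|^2$. Hence the hypotheses and the contracted Bianchi identity read
\begin{equation}\label{hyp}
S\geq3,\qquad \Delta S\leq 2S+S^2-3|E|^2-11,\qquad \dv E=\frac12\,{\rm d}S.
\end{equation}
Suppose that $d(p,q)>\pi$ for some $p,q\in M$. We reach a contradiction in five steps.

\medskip
{\bf Step 1.} {\it The band and the auxiliary equation.}
Smoothing $d(p,\cdot)$ as in Greene and Wu \cite{GW} and multiplying by a constant slightly less than $1$, we obtain a smooth proper function $r$ with $|\nabla r|\leq1$ and $r(q)-r(p)>\pi$. By Sard's theorem, after adding a constant we may assume that $r(p)<0$, that $r(q)>\pi$, and that $0$ and $\pi$ are regular values. A path from $p$ to $q$ crosses the compact set $\{0\leq r\leq\pi\}$. Hence this set has a connected component $\Omega$ for which both
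$$\partial_-\Omega=\Omega\cap\{r=0\}\quad{\rm and}\quad\partial_+\Omega=\Omega\cap\{r=\pi\}$$
are nonempty. Let $H_{\partial\Omega}$ be the mean curvature of $\partial\Omega$, and fix $\varepsilon\in(0,\pi/2)$ so small that
\begin{equation}\label{eps}
4\cot\varepsilon>\max_{\partial\Omega}\big(|\nabla S|+|E|+2|H_{\partial\Omega}|\big).
\end{equation}
On $\Omega$ we define
$$t=\cot\left(\varepsilon+\Big(1-\frac{2\varepsilon}{\pi}\Big)r\right),\qquad y=t^2.$$
Then
\begin{equation}\label{t}
|\nabla t|\leq1+y\ \ {\rm in}\ \Omega,\qquad t=\mp\cot\varepsilon\ \ {\rm on}\ \partial_\pm\Omega.
\end{equation}
We also introduce the smooth functions
$$W=S+3+8y,\qquad V=6+8y,\qquad\lambda=\frac VW,$$
$$h=(2+\lambda)t,\qquad b=-16t-26t^3.$$
Since $S\geq3$, we have $W\geq V$ and $0<\lambda\leq1$.

Fix $\gamma\in(0,1)$. We claim that there is $u\in C^{2,\gamma}(\Omega)$ with
\begin{equation}\label{pde}
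\Delta u=h|\nabla u|\ \ {\rm in}\ \Omega,\qquad u=\pm1\ \ {\rm on}\ \partial_\pm\Omega.
\end{equation}
Indeed, for $f\in C^{1,\gamma}(\Omega)$ let $\mathcal Kf$ solve $\Delta(\mathcal Kf)=h|\nabla f|$ with these boundary values. By the Schauder estimates, $\mathcal K$ is a continuous compact map of $C^{1,\gamma}(\Omega)$ into itself. If $u=c\,\mathcal Ku$ with $c\in[0,1]$, then $u=\pm c$ on $\partial_\pm\Omega$ and $\Delta u=\la Z,\nabla u\ra$ for a vector field with $|Z|\leq\max|h|$. The maximum principle gives $|u|\leq1$, and the global $L^p$ estimates then bound $u$ in $C^{1,\gamma}(\Omega)$ independently of $c$. The Leray--Schauder theorem proves the claim; see \cite[Chapters 6, 9 and 11]{GT}.

Put $\varphi=|\nabla u|$ and $U=\{x\in\Omega:\varphi(x)>0\}$. By elliptic regularity $u$ is smooth on $U$, where we set $e=\nabla u/\varphi$. By Hopf's lemma, $\partial\Omega\subset U$ and $e=\pm\nu$ on $\partial_\pm\Omega$, where $\nu$ is the outer unit normal.

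\medskip
{\bf Step 2.} {\it A vector field and its divergence.}
On $U$ we consider $X=X_1+X_2+X_3+X_4$, where
\begin{equation}\label{X}
\begin{aligned}
X_1&=\frac{\varphi}{W}\nabla S,&\qquad X_2&=-\frac{6t}{W}E(\nabla u),\\
X_3&=2(h\nabla u-\nabla\varphi),& X_4&=\Big(\frac bW-4t\Big)\nabla u.
\end{aligned}
\end{equation}
Let $A=\varphi^{-1}\nabla^2u|_{e^\perp}$ be the second fundamental form of the level sets of $u$, with trace $H$ and trace-free part $\mathring A$. Let $\tau=\nabla_ee$. Equation \eqref{pde} gives
\begin{equation}\label{logphi}
\nabla\log\varphi=(h-H)e+\tau.
\end{equation}
We decompose
$$\nabla\log W=s_0e+\sigma,\qquad-\nabla t=v_0e+w,\qquad{\rm with}\ \ \sigma,w\perp e,$$
and put $n=h-H-s_0$. Then
\begin{align*}
\nabla\log(\varphi/W)&=ne+\tau-\sigma,\\
\nabla S&=(Ws_0+16tv_0)e+W\sigma+16tw.
\end{align*}

Next, let $\rho=E(e,e)$ and consider the trace-free tensor
$$T=S(g-e\otimes e)-3E,$$
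which vanishes on the spindles of Remark \ref{spindle} when $e=\partial_r$. We have $T(e)=-3\rho e+\zeta$ with $\zeta\perp e$, and $T|_{e^\perp}=\rho\,g|_{e^\perp}+\mathring T$ with $\mathring T$ trace-free. Since $|T|^2=-3S^2+6S\rho+9|E|^2$, it follows that
\begin{equation}\label{algebra}
\begin{aligned}
S^2-3|E|^2&=2S\rho-\tfrac13|T|^2\\
&=2S\rho-4\rho^2-\tfrac23|\zeta|^2-\tfrac13|\mathring T|^2.
\end{aligned}
\end{equation}

We now compute the four divergences. By \eqref{hyp} and \eqref{algebra},
\begin{equation}\label{d1}
\begin{aligned}
\frac W\varphi\dv X_1\leq{}&2S-11+2S\rho-4\rho^2-\tfrac23|\zeta|^2-\tfrac13|\mathring T|^2\\
&+n(Ws_0+16tv_0)+\la\tau-\sigma,W\sigma+16tw\ra.
\end{aligned}
\end{equation}

Write $X_2=-3E(Y)$ with $Y=2t\varphi e/W$. The Bianchi identity gives
$$\dv X_2=-\tfrac32\la\nabla S,Y\ra+\la T-S(g-e\otimes e),\nabla Y\ra.$$
Here
$$\frac W{2\varphi}\nabla Y=\big((tn-v_0)e+t\tau-t\sigma-w\big)\otimes e+t\,e\otimes\tau+tA.$$
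Therefore
\begin{equation}\label{d2}
\begin{aligned}
\frac W\varphi\dv X_2={}&-3t(Ws_0+16tv_0)-2tSH+\rho(6v_0-6tn+2tH)\\
&+2\la\zeta,2t\tau-t\sigma-w\ra+2t\la\mathring T,\mathring A\ra.
\end{aligned}
\end{equation}

Bochner's formula reads
$$\Delta\varphi=\varphi\big(|A|^2+|\tau|^2+\Ric(e,e)\big)+\la\nabla\Delta u,e\ra.$$
Moreover $h\nabla u=(\Delta u)e$, so $\dv(h\nabla u)=\la\nabla\Delta u,e\ra+hH\varphi$. Hence
\begin{equation}\label{d3}
\frac W\varphi\dv X_3=2W\big(hH-\tfrac13H^2-|\mathring A|^2-|\tau|^2-\rho-3\big).
\end{equation}

Finally, \eqref{pde} gives
\begin{equation}\label{d4}
\frac W\varphi\dv X_4=(16+78y)v_0+b(h-s_0)+4W(v_0-th).
\end{equation}

Adding \eqref{d1}--\eqref{d4} and substituting $S=W-(3+8y)$, we obtain
\begin{equation}\label{sum}
\frac W\varphi\dv X\leq I_0+I_1+I_2,
\end{equation}
where
\begin{align*}
I_2={}&-2W|\mathring A|^2+2t\la\mathring T,\mathring A\ra-\tfrac13|\mathring T|^2,\\
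I_1={}&-W\big(2|\tau|^2-\la\tau,\sigma\ra+|\sigma|^2\big)+16t\la w,\tau-\sigma\ra\\
&+2\la\zeta,2t\tau-t\sigma-w\ra-\tfrac23|\zeta|^2,\\
I_0={}&W\big[ns_0-3ts_0-2tH+2hH-\tfrac23H^2+4v_0-4th-4\big]\\
&+(3+8y)(2tH-2-2\rho)-11+(16tn+30y+16)v_0\\
&+b(h-s_0)+\rho(6v_0-6tn+2tH)-4\rho^2.
\end{align*}

\medskip
{\bf Step 3.} {\it The tangential terms.}
Put $\delta=1+y-v_0$. By \eqref{t} we have $v_0^2+|w|^2\leq(1+y)^2$, so
\begin{equation}\label{delta}
0\leq\delta\leq2(1+y),\qquad|w|^2\leq2(1+y)\delta-\delta^2.
\end{equation}
Maximizing over $\mathring T$ and using $W\geq8t^2$, we get
\begin{equation}\label{I2}
I_2\leq(3t^2-2W)|\mathring A|^2\leq0.
\end{equation}

In $I_1$, the terms containing $\zeta$ add up to at most $\frac32|2t\tau-t\sigma-w|^2$. The quadratic form multiplying $-W$ is nonnegative, so we may replace $W$ by $8t^2$. With $\tau'=t\tau$ and $\sigma'=t\sigma$ this gives
\begin{align*}
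I_1&\leq-10|\tau'|^2+2\la\tau',\sigma'\ra-\tfrac{13}2|\sigma'|^2+\la w,10\tau'-13\sigma'\ra+\tfrac32|w|^2\\
&=-10\big|\tau'-\tfrac1{10}\sigma'-\tfrac12w\big|^2-\tfrac{32}5\big|\sigma'+\tfrac{15}{16}w\big|^2+\tfrac{77}8|w|^2.
\end{align*}
Thus, by \eqref{delta},
\begin{equation}\label{I1}
I_1\leq10|w|^2\leq20(1+y)\delta-10\delta^2.
\end{equation}

\medskip
{\bf Step 4.} {\it The divergence is negative.}
Define $s$ and $a$ by
$$s_0=-2t+s,\qquad H=3t+a-\tfrac34s,$$
so that $n=(1+\lambda)t-a-\frac14s$. The square bracket in $I_0$ becomes
$$-\tfrac23a^2-\tfrac58s^2+\lambda t\big(2a-\tfrac12s\big)-4\delta.$$
The remaining terms of $I_0$ become
\begin{align*}
&-1-10y^2-(16+46y)\delta-t(10y+16\delta)(\lambda t-s)\\
&+t(16\delta-10)\big(a-\tfrac34s\big)+\rho(8ta-10y-6\delta-6\lambda y)-4\rho^2.
\end{align*}
Since $\lambda W=V=6+8y$, we find
\begin{align*}
I_0={}&-\tfrac23Wa^2+8ta\big(\rho+2y+2\delta+\tfrac14\big)-\tfrac58Ws^2+ts\big(\tfrac34V+4\delta\big)\\
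&-\lambda y(10y+16\delta+6\rho)\\
&-1-10y^2-(4W+16+46y)\delta-(10y+6\delta)\rho-4\rho^2.
\end{align*}
We maximize the first line over $a$ and $s$, writing $1/W=\lambda/V$. In the last line we use $W\geq V$. Together with \eqref{I1}, this yields
\begin{equation}\label{convex}
I_0+I_1\leq F+\lambda G=(1-\lambda)F+\lambda(F+G),
\end{equation}
where
\begin{align*}
F={}&-1-10y^2-(20+58y)\delta-10\delta^2-(10y+6\delta)\rho-4\rho^2,\\
G={}&\frac{24y}V\big(\rho+2y+2\delta+\tfrac14\big)^2+\frac{2y}{5V}\big(\tfrac34V+4\delta\big)^2-y(10y+16\delta+6\rho).
\end{align*}
We show that $F$ and $F+G$ are both negative.

Maximizing $F$ over $\rho$ and recalling that $y,\delta\geq0$, we get
$$F\leq-1-10y^2-(20+58y)\delta-10\delta^2+\tfrac14(5y+3\delta)^2\leq-1.$$

To estimate $F+G$, put
$$m=\frac{24y}{V}=\frac{12y}{3+4y}\in[0,3),\qquad z=\rho+2y+\tfrac34\delta.$$
For every real $c$ we have
$$m(z+c)^2-4z^2\leq\frac{4m}{4-m}\,c^2=\frac{12y}{3+y}\,c^2.$$
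Taking $c=(5\delta+1)/4$, we bound the terms of $F+G$ which contain $\rho$:
\begin{align*}
&m\big(\rho+2y+2\delta+\tfrac14\big)^2-(16y+6\delta)\rho-4\rho^2\\
&\qquad=m(z+c)^2-4z^2+4\big(2y+\tfrac34\delta\big)^2\\
&\qquad\leq\frac{3y}{4(3+y)}\big(25\delta^2+10\delta+1\big)+16y^2+12y\delta+\tfrac94\delta^2\\
&\qquad\leq\tfrac14y+16y^2+52y\delta+\tfrac94\delta^2.
\end{align*}
In the last step we used $\delta\leq2(3+y)$, from \eqref{delta}, and $3+y\geq3$. Since $y/V\leq1/8$, we also have
$$\frac{2y}{5V}\big(\tfrac34V+4\delta\big)^2\leq\tfrac{27}{20}y+\tfrac95y^2+\tfrac{12}5y\delta+\tfrac45\delta^2.$$
Collecting these estimates,
\begin{align*}
F+G&\leq-1+\tfrac85y-\tfrac{11}5y^2-20\delta-\tfrac{98}5y\delta-\tfrac{139}{20}\delta^2\\
&\leq-1+\tfrac{16}{55}<0.
\end{align*}
Since $0<\lambda\leq1$, relations \eqref{sum}, \eqref{I2} and \eqref{convex} give
\begin{equation}\label{negative}
\dv X<0\quad{\rm on}\ U.
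\end{equation}

\medskip
{\bf Step 5.} {\it The boundary flux and the contradiction.}
By \eqref{X} and \eqref{logphi},
$$\la X,e\ra=\varphi\left(\frac{\la\nabla S,e\ra-6t\rho}{W}+2H+\frac bW-4t\right).$$
On $\partial_\pm\Omega$ we have $\nu=\pm e$, $t=\mp\cot\varepsilon$, $\pm b>0$ and $|H|=|H_{\partial\Omega}|$. Also $W\geq6+8t^2\geq\max\{1,6|t|\}$. Hence \eqref{eps} implies that
\begin{equation}\label{flux}
\la X,\nu\ra>0\quad{\rm on}\ \partial\Omega.
\end{equation}

It remains to deal with the critical points of $u$. By \eqref{X}, there is a constant $C$ with $|X+2\nabla\varphi|\leq C\varphi$ on $U$. Therefore
$$\la X,\nabla\varphi\ra\leq C\varphi|\nabla\varphi|-2|\nabla\varphi|^2\leq\tfrac18C^2\varphi^2.$$
For $0<2\kappa<\min_{\partial\Omega}\varphi$, choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,\kappa]$, $\chi=1$ on $[2\kappa,\infty)$ and $0\leq\chi'\leq2/\kappa$. The field $\chi(\varphi)X$, extended by zero, is smooth on $\Omega$. The divergence theorem and \eqref{negative} give
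$$\int_{\partial\Omega}\la X,\nu\ra=\int_U\big(\chi(\varphi)\dv X+\chi'(\varphi)\la X,\nabla\varphi\ra\big)\,{\rm d}v_g\leq C^2\kappa\,{\rm vol}_g(\Omega).$$
Letting $\kappa\to0$ contradicts \eqref{flux}. This proves Proposition \ref{key}. \hfill$\square$

\begin{remark}\label{compact}\rm
A simpler version of the argument, without the Bianchi term $X_2$, recovers \eqref{JLW}. We include it so that the compactness of $M$ need not be quoted. Assume $({\bf QR})_\theta$ with $\theta>16/15$, and suppose that $\diam(M,g)>\pi$. Carry out Step 1 with $h=2t$ and set
$$X=\frac\varphi R\nabla R+2(h\nabla u-\nabla\varphi)-\frac{32}5\,t\nabla u.$$
The identity \eqref{algebra}, applied to $\Ric$ in place of $E$, gives \eqref{spectral}. Write $\nabla\log R=se+\sigma$ with $\sigma\perp e$. Discarding the nonpositive terms $-2|\mathring A|^2$ and $\la\tau,\sigma\ra-|\sigma|^2-2|\tau|^2$, we get
$$\frac{\dv X}\varphi\leq-6\theta+\big[(h-H-s)s+2hH-\tfrac23H^2\big]+\frac{32}5(1-t^2).$$
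The maximum of the bracket over $s$ and $H$ is $\frac85h^2=\frac{32}5t^2$, so $\dv X<0$ on $U$. For small $\varepsilon$ the boundary flux is positive, and Step 5 gives a contradiction. Scaling yields \eqref{JLW}.
\end{remark}

{\it Proof of Theorem \ref{quantitative}.}
By \eqref{JLW}, $M$ is compact. At a minimum point of $R$ we have
$$6\theta R\leq 6Q\leq R^2-3|\Ric|^2\leq\tfrac14R^2.$$
Hence $R\geq24\theta$ on $M$. Put
$$k=\frac{3\theta}2\left(1+\frac{3\theta}{8\max_MR}\right).$$
Then $k\leq\frac32\cdot\frac{65}{64}\,\theta<\frac85\theta$, so $R\geq15k$. Furthermore,
$$4kR-6Q\leq(4k-6\theta)R=\frac{9\theta^2R}{4\max_MR}\leq k^2.$$
The metric $kg$ has scalar curvature $R/k$ and $Q$-curvature $Q/k^2$, so it satisfies the hypotheses of Proposition \ref{key}. Thus $\diam(M,g)\leq\pi/\sqrt k$, which is the asserted bound. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{main}.}
(i) This follows at once from Theorem \ref{quantitative}.

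(ii) We construct smooth versions of the thin spindles. The cylinder $\mathbb R\times\mathbb S^3$ has $R=6$ and $Q=0$, and its Paneitz operator acts on functions of $x\in\mathbb R$ as $\partial_x^4-4\partial_x^2$. For $g=e^{2\ell(x)}({\rm d}x^2+g_{\mathbb S^3})$, the conformal transformation laws therefore give
\begin{equation}\label{conformal}
Qe^{4\ell}=\ell''''-4\ell'',\qquad Re^{2\ell}=6\big(1-\ell''-(\ell')^2\big).
\end{equation}

Let $0<\alpha<1/3$ and $L=\alpha^{-2}$. Let $\mu$ be the even probability measure on $[-L,L]$ consisting of the density $\frac12\alpha^2\sech^2(\alpha\xi)$ and two equal atoms at $\pm L$. The density has mass less than $\alpha$, so each atom has mass at least $1/3$. Define
$$\ell(x)=c-\int\log\big(2\cosh(x-\xi)\big)\,{\rm d}\mu(\xi),\qquad\ell_0(x)=c-\int|x-\xi|\,{\rm d}\mu(\xi),$$
where $c$ is chosen so that $\ell_0(0)=\log\alpha$. Let $g_\alpha=e^{2\ell}({\rm d}x^2+g_{\mathbb S^3})$.

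The round metric is $\sech^2x\,({\rm d}x^2+g_{\mathbb S^3})$, and $\tanh x$ is a smooth function on $\mathbb S^4$. Since
$$\frac{\cosh(x-\xi)}{\cosh x}=\cosh\xi-\tanh x\,\sinh\xi\geq e^{-L}\quad{\rm for}\ |\xi|\leq L,$$
the metric $g_\alpha$ extends to a smooth metric on $\mathbb S^4$ conformal to the round one.

The function $\ell_0$ is even and $\ell_0''=-2\mu$. Hence $e^{\ell_0}=\alpha\sech(\alpha x)$ for $|x|\leq L$, and $e^{\ell_0}\leq\alpha e^{-(|x|-L)}$ for $|x|\geq L$. Moreover,
\begin{equation}\label{ell}
0\leq\ell_0(x)-\ell(x)\leq\int e^{-2|x-\xi|}\,{\rm d}\mu(\xi).
\end{equation}
By \eqref{conformal},
\begin{align*}
Qe^{4\ell}&=6\int\sech^4(x-\xi)\,{\rm d}\mu(\xi),\\
Re^{2\ell}&=6\int\sech^2(x-\xi)\,{\rm d}\mu(\xi)+6-6\left(\int\tanh(x-\xi)\,{\rm d}\mu(\xi)\right)^2.
\end{align*}
In particular, $0<Re^{2\ell}\leq12$. Put $\eta=\big||x|-L\big|$ and $N=\frac14\log(1/\alpha)$. The nearest atom alone gives $Qe^{4\ell}\geq2e^{-4\eta}$. We estimate $Q/R$ in three regions as $\alpha\to0$, with errors uniform in $x$.

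If $|x|\geq L$, then $Re^{2\ell}\leq12\sech^2\eta\leq48e^{-2\eta}$ and $e^{2\ell}\leq\alpha^2e^{-2\eta}$. Hence $Q/R\geq1/(24\alpha^2)$.

If $L-N\leq|x|\leq L$, then $Qe^{4\ell}\geq2\alpha$ and $Re^{4\ell}\leq12\alpha^2$. Hence $Q/R\geq1/(6\alpha)$.

If $|x|\leq L-N$, then $\int\sech^2(x-\xi)\,{\rm d}\mu(\xi)\leq\alpha+4\sqrt\alpha$, so
$$Re^{4\ell}\leq(6+o(1))\,\alpha^2\sech^2(\alpha x).$$
In the same region, using only the density of $\mu$, we get
\begin{align*}
Qe^{4\ell}&\geq3\alpha^2\sech^2(\alpha x)\,e^{-2\alpha N}\int_{-N}^N\sech^4\xi\,{\rm d}\xi\\
&=(4-o(1))\,\alpha^2\sech^2(\alpha x).
\end{align*}

Consequently, $g_\alpha$ satisfies $({\bf QR})_{\theta_\alpha}$ for some numbers $\theta_\alpha\to2/3$. By \eqref{ell}, we have $\ell\geq\ell_0-\alpha-\sqrt\alpha$ for $|x|\leq L-N$. The distance between the two poles is therefore
$$\int_{\mathbb R}e^\ell\,{\rm d}x\geq(1-o(1))\int_{-(L-N)}^{L-N}\alpha\sech(\alpha x)\,{\rm d}x=\pi-o(1).$$
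The rescaled metrics $(\theta_\alpha/\theta)g_\alpha$ satisfy $({\bf QR})_\theta$ and have diameter at least
$$\pi\sqrt{\frac{2}{3\theta}}-o(1)=\frac{2\pi}{\sqrt{6\theta}}-o(1).$$
Together with (i), this completes the proof. \hfill$\square$

\section{Final remarks}

We end with three comments.

(a) The assumption $R>0$ can be relaxed to $R\geq0$ if Ricci-flat manifolds are excluded, as in \cite{JLW}. Indeed, $Q\geq0$ gives $\Delta R\leq R^2$. If $R\geq0$ vanishes at one point, it vanishes identically by the strong maximum principle, and then \eqref{Q} forces $\Ric=0$. On the other hand, Theorem \ref{main} has no direct counterpart in dimensions $n\geq5$, where the cylinder $\mathbb R\times\mathbb S^{n-1}$ has positive constant scalar curvature and positive constant $Q$-curvature.

(b) The constants $15$ and $1$ in Proposition \ref{key} were chosen for convenience. The unit sphere and all the spindles of Remark \ref{spindle} satisfy $R\geq12$ and $6Q=4R-12$. It is natural to ask whether $R\geq12$ and $6Q\geq4R-12$ already imply $\diam(M,g)\leq\pi$. Our proof does not give this, because Step 4 uses most of the gap between $12$ and $1$.

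(c) The cross-sections of the metrics $g_\alpha$ have radius at most $\alpha$, so these metrics collapse to a segment. Theorem \ref{quantitative} shows that every sequence approaching the optimal diameter has unbounded curvature. We do not know whether every such sequence must converge to a segment in the Gromov--Hausdorff sense.

\end{document}
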